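\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\dd}{\textup{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\iip}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Global extensions of constant curvature immersions]
{Constant curvature immersions with flat normal bundle: global extensions and obstructions to completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two global questions about isometric immersions of space forms with flat normal bundle. The first is whether hyperbolic space admits such an immersion with negative extrinsic curvature. We show, in every dimension and codimension, that it cannot be of finite type, and that its normalised principal normals must have positive energy density.

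The second concerns Brander's theorem that a real analytic immersion extends to a pluriharmonic map on some neighbourhood in the complexification. We show that analyticity is necessary. For positive extrinsic curvature, the extension exists on every simply connected domain to which the immersion continues holomorphically with non-degenerate metric. For negative extrinsic curvature, every smooth immersion of a simply connected manifold $M$ extends to a para-pluriharmonic map from all of $M\times M$ into a compact Grassmannian.
\end{abstract}

\keywords{Isometric immersions, space forms, pluriharmonic maps, loop groups}
\maketitle

\section{Introduction}

Ferus and Pedit \cite{FP} associated a map into a loop group to each isometric immersion with flat normal bundle between space forms of distinct non-zero curvatures. Brander \cite{B1} drew two consequences. Other values of the loop parameter give immersions into pseudo-Riemannian space forms, all complete if one of them is. Also, in the real analytic case, the loop group map is the restriction of an extended pluriharmonic map. Here we use the first fact to find obstructions to completeness, and we make the second one global.

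\subsection{Isometric immersions of hyperbolic space}
Hilbert's theorem suggests that $H^m$, $m\ge2$, has no isometric immersion with flat normal bundle into a space form $\mathbb Q^{m+k}_{\tilde c}$ with $\tilde c>-1$. The least possible codimension is $k=m-1$. A recent preprint of Moore \cite{M2} excludes immersions into $\R^{2m-1}$ by the Gauss--Bonnet formula for polyhedra, and the problem does not depend on $\tilde c$ \cite{B1,BR}. We do not use Moore's result, and our interest is in $k\ge m$.

For arbitrary $k$, non-existence is conjectured in \cite{B3} and posed as a problem by Dajczer, Onti and Vlachos \cite{DOV}. Nikolayevsky \cite{N} excluded the non-trivial quotients of $H^m$. For $H^m$ itself, it is shown in \cite{DOV} that the second fundamental form would grow at least exponentially.

Theorem \ref{obstruction} gives two obstructions which assume nothing about this growth. The normalised principal normals must have positive lower energy density in principal coordinates, and the immersion cannot be of finite type. A pointwise consequence of the first is Corollary \ref{slow}. Both are derived from the associated complete spacelike immersions into pseudo-Riemannian hyperbolic space. We do not settle the conjecture itself.

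\subsection{Relation to pluriharmonic maps}
The main theorem of \cite{B1}, Theorem 8.1 there, applies to a real analytic immersion $M\to S^{m+k}$ of curvature $c\ne0,1$. It gives a pluriharmonic map on an unspecified neighbourhood of $M$ in a complexification. For $c<1$ the target is a non-compact symmetric space, different from the Grassmannian in which the Gauss map lies.

In Theorem \ref{main} we show that, for $c<1$, replacing the complexification by $M\times M$ removes the analyticity hypothesis, gives an extension to the whole domain, and restores the Grassmannian as target. This fails for every $c>1$. In that range it is the pluriharmonic extension that we prove to be global. We also show that a pluriharmonic extension never exists for a non-analytic immersion.

The constructions adapt the solutions of the Cauchy problem for surfaces in \cite{BD,BS}. Loop group methods for para-pluriharmonic maps, and a local relation with pluriharmonic maps, are developed by Boumuki and Dorfmeister \cite{BoD}.

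\section{Loop groups and extended frames}\label{loops}

Let $G=SO(m+k+1,\C)$, $P=\textup{diag}(I_m,-I_{k+1})$ and $Q=\textup{diag}(I_{m+1},-I_k)$. Let $\hh$ be the group of loops $S^1\to G$ of Sobolev class $H^1$ with $X(-\lambda)=PX(\lambda)P$. The subgroups $\hh^+$ and $\hh^-$ consist of the loops which extend holomorphically inside and outside $S^1$ in the Riemann sphere, and $\hh^0=\hh^+\cap\hh^-$ consists of the constant loops. An involution written as a subscript denotes the fixed point subgroup.

Let $M$ be connected and simply connected, of dimension $m\ge2$. Let $f:M\to S^{m+k}$ be a smooth immersion with flat normal bundle and constant curvature $c\neq0,1$. Put $(\mu X)(\lambda)=QX(1/\lambda)Q$, and let $(\rho X)(\lambda)$ be
\[
\overline{X(-\bar\lambda)},\qquad \overline{X(\bar\lambda)},\qquad Q\overline{X(\bar\lambda)}Q,
\]
for $c<0$, $0<c<1$ and $c>1$ respectively. Put $\tau=\mu\rho$.

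By \cite{FP} and \cite[Lemma 3.1]{B1}, $f$ has an \emph{extended frame} $F$. This is a map from $M$ to $\hh_{\rho\mu}/(SO(m)\times1\times SO(k))$ whose local lifts, also written $F$, are holomorphic in $\lambda\in\C^*$ and satisfy
\begin{equation}\label{order}
F^{-1}\dd F=\lambda^{-1}A_{-1}+A_0+\lambda A_1 .
\end{equation}
At a point $\lambda_0$ of $i\R^*$, $\R^*$ or $S^1$ respectively, $F$ is an adapted frame with $(m+1)$'th column $f$. The form (\ref{order}) arises from that of an adapted frame on multiplying the coframe by a constant times $\lambda+\lambda^{-1}$, and the second fundamental form by a constant times $\lambda-\lambda^{-1}$.

We use the following splittings. In each of them the factors, once normalised, depend real analytically on the product.
\begin{enumerate}
\item[(S1)] The sets $\hh^+\hh^-$ and $\hh^-\hh^+$ are open in $\hh$ \cite{DPW}.
\item[(S2)] If $c<1$, then $\hh_\rho=\hh^+_\rho\hh^-_\rho$ \cite[Section 2]{B2}.
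\item[(S3)] If $c>1$, then $\hh=\hh_\tau\hh^-$ and $\hh_\tau\cap\hh^-=\hh^0_\tau$ \cite{DPW}.
\end{enumerate}

\section{Complete immersions of hyperbolic space}

\subsection{Principal coordinates}
Throughout this section $f:H^m\to\mathbb Q^{m+k}_{\tilde c}$ is a smooth isometric immersion with flat normal bundle, where $m\geq2$, $\tilde c>-1$, and the metric $g$ of $H^m$ has curvature $-1$.

There is an orthonormal frame $e_i$ in which the second fundamental form is $\alpha(e_i,e_j)=\delta_{ij}\eta_i$. The principal normals $\eta_i$ satisfy $\ip{\eta_i,\eta_j}=-(1+\tilde c)$ for $i\neq j$. Identify the normal spaces with $\R^k$ by parallel transport, and adjoin a unit vector $w$ orthogonal to $\R^k$. Then the vectors
\[
\xi_i=v_i\Big(w+\frac{\eta_i}{\sqrt{1+\tilde c}}\Big),\qquad v_i=\Big(1+\frac{|\eta_i|^2}{1+\tilde c}\Big)^{-1/2},
\]
are orthonormal in $\R^{k+1}$. The fields $\partial_i=v_ie_i$ are the coordinate fields of a diffeomorphism $x:H^m\to\R^m$; see \cite{M1}, and \cite[Section 1]{DOV} for arbitrary $k$. With $h_{ij}=\partial_iv_j/v_i$, the connection and the Codazzi equations are
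\begin{equation}\label{codazzi}
\nabla_{\partial_i}e_j=h_{ji}e_i,\qquad \partial_i\xi_j=h_{ij}\xi_i\qquad(i\ne j).
\end{equation}
Write $B_R=[-R,R]^m$ and $|\dd\xi|^2=\sum_{i,j}|\partial_i\xi_j|^2$. By (\ref{codazzi}), $|\nabla_{\partial_j}e_j|\le|\dd\xi|$.

We need the linear system of \cite{FP} in these coordinates. Put
\[
\kappa=\tfrac12(\lambda-\lambda^{-1}),\qquad \nu=\tfrac12(\lambda+\lambda^{-1}),\qquad \zeta_j=\kappa\xi_j+(\nu-\kappa)v_jw .
\]
Let $D$ be the product connection on $TH^m\oplus\R^{k+1}$. For a section $y=(\psi,\chi)$, write $\psi_j=\ip{\psi,e_j}$ and $|y|^2=|\psi|^2+|\chi|^2$. The system is
\begin{equation}\label{lax}
D_jy=S_jy,\qquad S_j(\psi,\chi)=\big(\ip{\chi,\zeta_j}e_j,\ \psi_j\zeta_j\big).
\end{equation}
For complex $\lambda$, inner products are extended bilinearly and norms are Hermitian.

To check compatibility, note that $\ip{\zeta_i,\zeta_j}=\kappa^2\delta_{ij}+v_iv_j$ and $\partial_i\zeta_j=h_{ij}\zeta_i$ for $i\ne j$. Hence $\partial_i(\psi_j\zeta_j)=h_{ji}\psi_i\zeta_j+h_{ij}\psi_j\zeta_i$ is symmetric in $i,j$. Antisymmetrising $\nabla_{\partial_i}(\ip{\chi,\zeta_j}e_j)$ gives $v_iv_j(\psi_ie_j-\psi_je_i)$, which is the curvature term of $H^m$. Thus a solution exists globally for each value at a point.

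Write $S_j=\lambda S_j^++\lambda^{-1}S_j^-$. The operators $S_j^\pm$ are real and symmetric. The quadratic form $\iip{y,y}=\ip{\psi,\psi}-\ip{\chi,\chi}$ is constant on solutions.

\begin{definition}
The immersion is of \emph{finite type} if there is a Laurent polynomial $Z=\sum_{|l|\le d}\lambda^lZ_l$ with the following properties. Its coefficients are real endomorphism fields, skew for $\iip{\,,}$. It satisfies $D_jZ=[S_j,Z]$. Finally, $Z_{\pm d}=\sum_jc_j^\pm S_j^\pm$, where for each sign the numbers $(c_j^\pm)^2$ are distinct and non-zero.
\end{definition}

Such a $Z$ is a polynomial Killing field of the kind used in the AKS construction of \cite{FP}. The last condition says that the odd powers of $Z_{\pm d}$ span the same space as the $S_j^\pm$.

\begin{theorem}\label{obstruction}
Let $f:H^m\to\mathbb Q^{m+k}_{\tilde c}$, with $m\ge2$ and $\tilde c>-1$, be an isometric immersion with flat normal bundle, of any codimension $k$. Then:
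\begin{enumerate}
\item $\displaystyle\liminf_{R\to\infty}R^{-m}\int_{B_R}|\dd\xi|^2\,\dd x>0$.
\item $f$ is not of finite type.
\end{enumerate}
\end{theorem}

\subsection{Real values of the spectral parameter}
Let $\kappa\ge0$ and $\nu=\sqrt{1+\kappa^2}$. Evaluation at $x=0$ identifies the real solutions of (\ref{lax}) with $\R^m\oplus\R^{k+1}$. Let $\phi(p)=(z(p),z'(p))$ be the solution whose value at $p$ is $(0,w)$. For every solution $y$,
\begin{equation}\label{pairing}
|\iip{\phi(p),y}|=|\ip{\chi(p),w}|\le|y(p)| .
\end{equation}
Since $\dd\ip{\chi,w}=\nu\ip{\psi,\cdot}$, the solution $\dd\phi_p(X)$ has value $(-\nu X,0)$ at $p$. So $\phi$ is a spacelike immersion into the quadric $\iip{\phi,\phi}=-1$, with induced metric $\nu^2g$. It is the immersion into $H_k^{m+k}$ of \cite[Theorem 3.2]{B1}.

We recall a standard property of complete spacelike submanifolds (compare \cite{CTT}). Since $|\dd z|^2=\nu^2g+|\dd z'|^2$ and $g$ is complete, $z:H^m\to\R^m$ is a covering map, hence a diffeomorphism. Moreover $z'$ is a $1$-Lipschitz function of $z$. Thus $\phi(p)-\phi(q)$ has non-negative square, that is,
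\begin{equation}\label{acausal}
\iip{\phi(p),\phi(q)}\le-1\qquad\text{for all }p,q .
\end{equation}

\begin{proposition}\label{key}
For every $N$ there is $\kappa_0>0$ with the following property. Let $0<\kappa<\kappa_0$ and $K>0$, and let $R$ be sufficiently large. Then, for any non-zero real null solutions $y_1,\dots,y_N$, there is $q\in\partial B_R$ such that $|y_l(q)|>K|y_l(0)|$ for all $l$.
\end{proposition}

\begin{proof}
Choose $\epsilon>0$ so that $S^{m-1}$ cannot be covered by $N$ sets of the form $\{\theta:|\ip{\theta,\omega}-t|\le2\epsilon\}$ with $|\omega|=1$. This is possible because $m\ge2$, so that the measure of such a set tends to zero with $\epsilon$, uniformly in $\omega$ and $t$.

For $\kappa=0$, the map $\phi$ is an isometry onto the hyperboloid in $\R^m\oplus\R w$. Fix a large $r$. If $\kappa$ is small, each vector $(\theta\sinh r,w\cosh r)$ with $\theta\in S^{m-1}$ is within Euclidean distance $1$ of some $\phi(p)$. Given $q\ne0$, take $\theta=z(q)/|z(q)|$. Then (\ref{acausal}) gives, at $q$,
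\[
\ip{z',w}\ge|z|\tanh r-\frac{\sqrt2\,|z'|}{\cosh r}.
\]
As $|z'|^2=|z|^2+1$, we can choose $r$, then $\kappa_0$ and $t_0$, so that $\big|z'/|z|-w\big|\le\epsilon$ whenever $\kappa<\kappa_0$ and $|z|\ge t_0$.

Normalise $y_l(0)=(\omega_l,\omega_l')$ by $|\omega_l|=|\omega'_l|=1$. Choose $\theta\in S^{m-1}$ with $|\ip{\theta,\omega_l}-\ip{w,\omega'_l}|>2\epsilon$ for all $l$. The curve $z=t\theta$, $t\ge0$, meets $\partial B_R$ at some point $q$. If $|z(q)|\ge t_0$, then (\ref{pairing}) gives $|y_l(q)|\ge\epsilon|z(q)|$ for all $l$. Since $\min_{\partial B_R}|z|\to\infty$, the result follows.
\end{proof}

Each part of Theorem \ref{obstruction} will be proved by constructing null solutions which violate this proposition.

\subsection{Growth along lines of curvature}
Let $J$ be a segment of length $\ell$ in $\R^m$, parallel to the $j$'th axis. Let $T$ be the operator taking the value of a solution at the start of $J$ to its value at the end. For $\kappa>0$, $S_j$ is symmetric, and its only non-zero eigenvalues are the simple eigenvalues $\pm\gamma_j$, where
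\[
\gamma_j=\sqrt{\kappa^2+v_j^2}\in[\kappa,\nu].
\]
Therefore
\begin{equation}\label{upper}
\|T\|\le\exp\int_J\gamma_j,\qquad \|\Lambda^2T\|\le\exp\int_J\gamma_j .
\end{equation}
Since $T$ preserves $\iip{\,,}$, we have $\|T^{-1}\|=\|T\|\ge1$. So the \emph{deficit}
\[
\delta(J,\kappa)=\int_J\gamma_j-\log\|T\|
\]
lies in $[0,\nu\ell]$ and does not depend on the orientation of $J$.

The next lemma controls the deficit for small $\kappa$ through the asymptotics for large $\kappa$. This use of a trace inequality follows an idea familiar from \cite{DK}.

\begin{lemma}\label{trace}
Let $J_n$ be segments parallel to the $j$'th axis, with lengths $\ell_n\to\infty$ and $\int_{J_n}|\dd\xi|^2=o(\ell_n)$. Then $\int_I\delta(J_n,\kappa)\,\dd\kappa=o(\ell_n)$ for every compact interval $I\subset(0,\infty)$.
\end{lemma}

\begin{proof}
We drop the index $n$; the symbol $o$ refers to $n\to\infty$. Let $\kappa$ range over the half-plane $\C_+=\{\re\kappa>0\}$, and choose the roots $\nu$ and $\gamma_j$ with positive real part.

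Write $S_j=\kappa S+(\nu-\kappa)S'$, where $S$ and $S'$ are obtained by replacing $\zeta_j$ in (\ref{lax}) by $\xi_j$ and $v_jw$. They are real symmetric operators of norm at most $1$. The unit section $E=(e_j,\xi_j)/\sqrt2$ satisfies
\[
SE=E,\qquad S\le0\text{ on }E^\perp,\qquad \ip{S'E,E}=v_j^2,\qquad |D_jE|\le|\dd\xi| .
\]
The function $a(\kappa)=\ip{TE(0),E(\ell)}$ is holomorphic on $\C_+$. Since $\nu-\kappa=1/(\nu+\kappa)$ has positive real part, $|a|\le\|T\|\le e^{\ell\re\nu}$. Put
\[
U=\re\nu-\frac1\ell\log|a|\ge0,\qquad V=\re\nu-\frac1\ell\int_J\re\gamma_j,\qquad b=\frac1{2\ell}\int_J(1-v_j^2).
\]
For real $\kappa$ we have $\delta\le\ell(U-V)$, so it is enough to estimate $U-V$.

\smallskip\noindent\emph{Step 1: $U\ge V-o(1)$, uniformly on compact subsets of $\C_+$.}
The identity $S_j^3=\gamma_j^2S_j$ gives $\|e^{tS_j}\|\le Ce^{t\re\gamma_j}$ for $t\ge0$, where $C$ depends only on the compact set. Fix $t$ and cut $J$ into pieces of length $t$, with one remainder. By Cauchy--Schwarz, $\int_J|\dd\xi|=o(\ell)$. Hence, in a parallel frame, $S_j$ and $\gamma_j$ have oscillation $o(1)$ on all but $o(\ell)$ pieces. On those pieces we compare with the system with constant coefficients, and on the others we use the bound $e^{t\re\nu}$. This gives
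\[
\log\|T\|\le\int_J\re\gamma_j+\frac\ell t\log(2C)+o(\ell).
\]
As $t$ is arbitrary, the claim follows.

\smallskip\noindent\emph{Step 2: $\limsup_{\kappa\to+\infty}\kappa U(\kappa)\le b+o(1)$.}
Here $J$ is fixed and $\kappa$ is real. Write the solution starting at $E(0)$ as $y=uE+y^\perp$. Put $s=|y^\perp|/u$ and $\beta=|D_jE|+1/\kappa$. Equation (\ref{lax}) gives $|y^\perp|'\le\beta|y|$ almost everywhere. As long as $u>0$ and $s\le1$, it also gives
\[
u'/u\ge\kappa+(\nu-\kappa)v_j^2-\beta s,\qquad\text{and hence}\qquad s'\le3\beta-\kappa s .
\]
Since $s(0)=0$, these conditions persist along $J$ if $\kappa>3\max\beta$. Young's convolution inequality then gives $\|s\|_2\le3\|\beta\|_2/\kappa$. Integrating $u'/u$, we obtain
\[
\kappa U(\kappa)\le2\kappa(\nu-\kappa)b+3\|\beta\|_2^2/\ell .
\]
The right side tends to $b+3\ell^{-1}\int_J|D_jE|^2$, as required.

\smallskip\noindent\emph{Step 3: $U-V$ is $o(1)$ at some point of a fixed arc.}
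For a function $u$ on $\C_+$ put
\[
\mathcal M(u)=\frac4\pi\int_{-\pi/2}^{\pi/2}u(2e^{i\theta})\cos\theta\,\dd\theta .
\]
By the canonical factorisation of bounded holomorphic functions \cite[Chapter II]{G}, $U$ is a superposition, with non-negative weights, of the functions
\[
\re\kappa,\qquad \log\Big|\frac{\kappa+\bar\omega}{\kappa-\omega}\Big|\quad(\omega\in\C_+),\qquad \re\frac1{\kappa-it}\quad(t\in\R).
\]
By Step 2 the first has weight zero. For the other two, $\lim_{\kappa\to+\infty}\kappa u(\kappa)$ equals $2\re\omega$ and $1$. Expansion in power series shows that $\mathcal M(u)$ equals $2\re\omega\,\min(1,4/|\omega|^2)$ and $\min(1,4/t^2)$. So Fatou's lemma and Step 2 give $\mathcal M(U)\le b+o(1)$.

For $|\kappa|>1$, $V$ is the real part of a series $b/\kappa+\cdots$ in odd negative powers with real coefficients. Hence $\mathcal M(V)=b$. On the semicircle, $U-V\ge-V$ is uniformly bounded below. With Step 1 this shows that $\mathcal M(|U-V|)\to0$. Thus $(U-V)(\kappa_n)\to0$ for some points $\kappa_n$ of the arc $\{2e^{i\theta}:|\theta|\le\pi/4\}$.

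\smallskip\noindent\emph{Step 4.}
Take an open disc $\Delta$ containing $I$ and this arc, with closure in $\C_+$. By Step 1 there are $\epsilon_n\to0$ such that $W=U-V+\epsilon_n\ge0$ on $\Delta$. Now $\ell W$ is minus the logarithm of the modulus of a holomorphic function. So $W$ is a non-negative superposition of Poisson kernels and Green functions of $\Delta$.

Each such kernel $u$ satisfies $\int_Iu\le Cu(\kappa_n)$, with $C$ depending only on $I$ and $\Delta$. For Poisson kernels this is Harnack's inequality. For the Green function with pole $\omega$, the integral is at most a constant times $\textup{dist}(\omega,\partial\Delta)$, and the value at $\kappa_n$ is at least a positive constant times that distance. Hence $\int_IW\le CW(\kappa_n)\to0$.
\end{proof}

We also need a simple case of the avalanche principle of \cite{GS}.

\begin{lemma}\label{align}
Let $\kappa>0$ and $\delta=\delta(J,\kappa)$, and divide $J$ into consecutive segments $J_1$ and $J_2$. If the norm of a real solution grows by a factor at least $4e^{2\delta}$ along $J_1$, then it grows by a factor at least $\frac12\exp(\int_{J_2}\gamma_j-\delta)$ along $J_2$.
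\end{lemma}

\begin{proof}
Write $T=T_2T_1$ and $L_i=\int_{J_i}\gamma_j$. Let $u$ be a unit vector with $|Tu|=\|T\|$. By (\ref{upper}), $|T_1u|\ge e^{L_1-\delta}$, and $T_2$ stretches $T_1u$ by a factor at least $e^{L_2-\delta}$. Let $y$ be a unit vector with $|T_1y|\ge4e^{2\delta}$. The sine of the angle between $T_1y$ and $T_1u$ is at most
\[
\frac{\|\Lambda^2T_1\|}{|T_1y|\,|T_1u|}\le\tfrac14e^{-\delta}.
\]
So $T_2$ stretches $T_1y$ by at least $\frac34e^{L_2-\delta}-\frac14e^{-\delta}e^{L_2}$.
\end{proof}

\subsection{Proof of the energy bound}
Suppose that $\int_{B_R}|\dd\xi|^2=o(R^m)$ along a sequence $R\to\infty$. We pass to subsequences freely. Take $\kappa_0$ from Proposition \ref{key} with $N=2m$, and let $I=[\kappa_0/3,\kappa_0/2]$.

Consider the segments which cross $B_R$ parallel to an axis. By Fubini's theorem, all but a proportion $o(1)$ of them satisfy $\int_J|\dd\xi|^2=o(R)$, uniformly. By Lemma \ref{trace} and the bound $\delta\le2\nu R$, the average of $\delta(J,\cdot)/R$ over all the segments tends to zero in $L^1(I)$. We can therefore fix $\kappa\in I$ at which it tends to zero. There are then $\epsilon_R\to0$ such that all but a proportion $\epsilon_R$ of the segments have $\delta(J,\kappa)\le\epsilon_RR$. Call these segments good.

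Put $\vartheta=\kappa/(8m\nu)$. We claim that, for large $R$, each face of $B_{\vartheta R}$ has a non-zero real null solution $y$ with $|y|\le|y(0)|$ on that face. This contradicts Proposition \ref{key}. By symmetry it is enough to treat the face $x_1=-\vartheta R$.

Choose a good segment $J_0$ parallel to the first axis and at distance $o(R)$ from it, oriented by increasing $x_1$. Let $y$ be a solution which realises $\|T\|$ along $J_0$. Its initial value is an eigenvector of $T^*T$ with eigenvalue greater than $1$. As $T^*T$ preserves $\iip{\,,}$, the solution $y$ is null.

By (\ref{upper}), $\log|y|$ increases by at least $\kappa R/2-\epsilon_RR$ along the part $-R\le x_1\le-R/2$ of $J_0$. We have $|\partial_i\log|y||\le\nu$ everywhere. Hence, for large $R$, the increase is at least $\kappa R/4$ along the same part of every parallel segment which meets $B_{\vartheta R}$. If that segment is good, Lemma \ref{align} gives
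\[
\int_{-R/2}^R\big(\gamma_1-\partial_1\log|y|\big)\,\dd x_1\le\epsilon_RR+\log2 .
\]
The integrand lies in $[0,2\nu]$, so its mean over $B_{\vartheta R}$ tends to zero.

For $i\ne1$, the formula $\partial_j\log|y|=2\psi_j\ip{\chi,\zeta_j}/|y|^2$ gives
\[
\gamma_1-\partial_1\log|y|\ge\kappa\frac{\psi_i^2}{|y|^2},\qquad \big|\partial_i\log|y|\big|\le2\nu\frac{|\psi_i|}{|y|}.
\]
So the mean of $|\partial_i\log|y||$ over $B_{\vartheta R}$ also tends to zero.

The functions $X\mapsto R^{-1}\log(|y(RX)|/|y(0)|)$ are uniformly Lipschitz on $B_\vartheta$. A subsequence converges uniformly to a function $\varphi$ with $\varphi(0)=0$, $\partial_1\varphi\ge\kappa$, and $\partial_i\varphi=0$ for $i\ne1$. Thus $\varphi\le-\kappa\vartheta$ on the face $X_1=-\vartheta$. This proves the claim, and part (1) of Theorem \ref{obstruction}.\qed

\subsection{Immersions of finite type}
Suppose that $f$ is of finite type. Let $T_\lambda(x)$ take the value of a solution at $0$ to its value at $x$, written as a matrix using the frame $e_i$. Then $Z(x)=T_\lambda(x)Z(0)T_\lambda(x)^{-1}$. For imaginary $\lambda$, the $S_j$ are skew-Hermitian, so $T_\lambda(x)$ is unitary. By interpolation in $\lambda$, the coefficients of $Z$ are bounded on $\R^m$.

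Factor the characteristic polynomial of $Z$ over $\C(\lambda)$ as $p_1p_2$, where $p_1$ collects the simple non-zero roots. Let $\Pi(\lambda)$ be the spectral projection of $Z(0)$ belonging to $p_2$. It is rational in $\lambda$. We first show that $T_\lambda(x)\Pi(\lambda)$ is bounded in $x$.

Near $\lambda=\infty$, the operator $\lambda^{-d}Z(x)$ has $2m$ simple eigenvalues with non-zero limits, and the others tend to zero. The spectral projection $\Pi'(x,\lambda)$ for the latter is holomorphic at $\infty$, and $S_j^+\Pi'(x,\infty)=0$. So $S_j\Pi'$ stays bounded as $\lambda\to\infty$, locally uniformly in $x$. A solution starting in the range of $\Pi'$ stays in it. Hence $T_\lambda(x)\Pi'(0,\lambda)$ stays bounded as $\lambda\to\infty$.

Since $\Pi=\Pi'(0,\lambda)\Pi$, the pole of $T_\lambda(x)\Pi$ at $\infty$ has order no greater than that of $\Pi$. The same holds at $0$. Therefore all the functions $\lambda\mapsto T_\lambda(x)\Pi(\lambda)$ lie in one finite dimensional space of rational functions. They are bounded in $x$ at each imaginary $\lambda$ other than a pole, and hence at every $\lambda\in\C^*$ other than a pole.

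Take $\kappa_0$ from Proposition \ref{key} with $N=2$. Fix $\lambda>1$ with $\kappa<\kappa_0$, such that $\Pi$ is regular at $\lambda$ and the roots of $p_1$ remain simple non-zero eigenvalues. This excludes only finitely many values. As $\phi$ is unbounded, (\ref{pairing}) shows that some solution is unbounded. So there is an unbounded complex solution $y^+$ which is an eigenvector of $Z$ for a simple eigenvalue $\theta\ne0$.

Since $Z$ is skew, $-\theta$ is also a simple eigenvalue. Let $y^-$ be a corresponding solution. The spectral projection onto $y^+$ is a non-zero constant multiple of $\iip{y^-,\cdot}\,y^+$. It is also a polynomial in $Z$ with constant coefficients. Hence $|y^+|\,|y^-|$ is bounded.

If $\theta$ were imaginary, we could take $y^-=\overline{y^+}$, and $y^+$ would be bounded. So $\theta+\bar\theta\ne0$. By skewness, $y^+$ and $\overline{y^+}$ then span a null subspace, and likewise for $y^-$. After rescaling, $\re y^+$ and $\re y^-$ are non-zero real null solutions, and the smaller of their norms is bounded on $\R^m$. This contradicts Proposition \ref{key}, and completes the proof of Theorem \ref{obstruction}.\qed

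\subsection{An application}

\begin{corollary}\label{slow}
For $m\ge2$, $\tilde c>-1$ and any $k$, there is no isometric immersion $H^m\to\mathbb Q_{\tilde c}^{m+k}$ with flat normal bundle such that, for all $i$ and $j$,
\[
\frac{|\nabla^\perp_{e_j}\eta_i|}{(1+|\eta_i|)(1+|\eta_j|)}\to0\quad\text{at infinity.}
\]
\end{corollary}

\begin{proof}
We have $|\partial_j\xi_i|\le v_iv_j|\nabla^\perp_{e_j}\eta_i|/\sqrt{1+\tilde c}$. So $|\dd\xi|$ would tend to zero at infinity, contrary to Theorem \ref{obstruction}.
\end{proof}

\begin{remark}
The classical proof of Hilbert's theorem bounds the area of a surface whose principal coordinates fill $\R^2$. No such bound holds in codimension two. Take $\epsilon\sinh t_0<1$, and let $\sigma(t)$, $|t|<t_0$, be a plane curve of speed $(1-\epsilon^2\sinh^2t)^{1/2}$ with infinite total curvature at both ends. The surface $(\epsilon e^{is/\epsilon}\cosh t,\sigma(t))$ in $\R^4$ has flat normal bundle and metric $\dd t^2+\cosh^2t\,\dd s^2$. Its principal coordinates fill $\R^2$ and its area is infinite, although it is not complete. Our argument uses completeness a second time, in (\ref{acausal}).
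\end{remark}

\section{Isometric immersions as pluriharmonic and para-pluriharmonic maps}

We return to the setting of Section \ref{loops}. Completeness is no longer assumed.

\begin{definition}
Consider smooth maps whose local lifts satisfy (\ref{order}). Such a map from a complex manifold into $\hh_\tau/\hh_\tau^0$ is an \emph{extended pluriharmonic map} if $A_1$ has type $(1,0)$. Such a map from $M\times M$ into $\hh_\rho/\hh_\rho^0$ is an \emph{extended para-pluriharmonic map} if $A_1$ vanishes on the second factor and $A_{-1}$ vanishes on the first.
\end{definition}

The first definition is that of \cite{B1}. A map $\varphi$ on $M\times M$ is para-pluriharmonic if $\nabla\dd\varphi(X,Y)=0$ whenever $X$ and $Y$ are tangent to different factors. An extended para-pluriharmonic map gives such a map at each value of $\lambda$ where it is real \cite[Proposition 2.2.4]{BoD}.

\begin{theorem}\label{main}
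Let $M$ be connected and simply connected. Let $f:M\to S^{m+k}$ be a smooth immersion with flat normal bundle and constant curvature $c\ne0,1$, with extended frame $F$.
\begin{enumerate}
\item If $c<1$, there is a unique extended para-pluriharmonic map $\hat F$ on the whole of $M\times M$ with $\hat F(p,p)=F(p)$. At $\lambda_0$ it gives a para-pluriharmonic map into the compact Grassmannian of $m$-planes in $\R^{m+k+1}$, equal on the diagonal to the Gauss map of $f$. For every $c>1$ there is an $f$ whose extended frame has no extension to an extended para-pluriharmonic map on $M\times M$.
\item Let $M$ be real analytic, with complexification $M_\C$. Then $F$ is the restriction of an extended pluriharmonic map on a neighbourhood of $M$ in $M_\C$ if and only if $f$ is real analytic.
\item Let $c>1$, and let $\Omega$ be a connected, simply connected complexification of $M$. Suppose that $f$ extends to a holomorphic map $\Omega\to\C^{m+k+1}$ with $\dd f^t\dd f$ non-degenerate. Then $F$ is the restriction of an extended pluriharmonic map on the whole of $\Omega$.
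\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $c<1$. By (S2), for local lifts near any two points $p$ and $q$, we can write $F(q)^{-1}F(p)=G_+G_-^{-1}$ with $G_\pm\in\hh_\rho^\pm$ smooth in $(p,q)$. Put
\begin{equation}\label{two}
\hat F(p,q)=F(p)G_-=F(q)G_+ .
\end{equation}
Its class modulo $\hh^0_\rho$ is independent of the lifts and of the splitting, so it is globally defined. It equals $F$ on the diagonal. The two expressions in (\ref{two}) show that $\hat F$ is holomorphic in $\lambda\in\C^*$.

Differentiate (\ref{two}) in $p$. The first expression shows that $\hat F^{-1}\dd_p\hat F$ contains no power of $\lambda$ above the first, and the second shows that it contains no negative power. In the same way $\hat F^{-1}\dd_q\hat F$ contains only $\lambda^{-1}$ and $\lambda^0$. So $\hat F$ is an extended para-pluriharmonic map. It is fixed by $\rho$, so $\hat F(\lambda_0)$ is a real orthogonal matrix. The span of its first $m$ columns is the required map into the Grassmannian.

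Conversely, let $\hat F$ be any extension, for any $c$. Along the first factor its Maurer--Cartan form has no negative powers, so the coset $\hat F(p,q)\hh^+$ is independent of $p$. Thus $F(q)^{-1}\hat F(p,q)\in\hh^+$, and similarly $F(p)^{-1}\hat F(p,q)\in\hh^-$. This proves uniqueness. It also shows that an extension can exist only if $F(q)^{-1}F(p)\in\hh^+\hh^-$ for all $p$ and $q$.

Now let $c>1$, and let $f$ be the totally umbilic embedding of the sphere of curvature $c$. Denote the standard basis by $E_i$. Along a geodesic, with a parallel frame and arc length $t/\sqrt c$, we have
\[
F=\exp\big(t(E_1n^t-nE_1^t)\big),\qquad n=\tfrac12(\lambda+\lambda^{-1})E_{m+1}+\tfrac i2(\lambda-\lambda^{-1})E_{m+2};
\]
compare \cite[Example 3.4]{B1}. At $t=\pi$ this is $I-2E_1E_1^t-2nn^t$. It sends $E_{m+1}\pm iE_{m+2}$ to $-\lambda^{\mp2}(E_{m+1}\mp iE_{m+2})$ and is constant on the orthogonal complement. Its partial indices therefore include $2$ and $-2$, so it is not in $\hh^+\hh^-$.

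\smallskip
(2) Sufficiency is \cite[Theorem 8.1]{B1}. For necessity, let $\hat F$ be an extended pluriharmonic map restricting to $F$, and work near $p\in M$. After left multiplication by $F(p)^{-1}$, (S1) gives $\hat F=F_+G_-$, where $G_-\in\hh^-$, and $F_+\in\hh^+$ equals $I$ at $\lambda=0$.

The form $F_+^{-1}\bar\partial F_+$ contains only positive powers of $\lambda$. Since $A_1$ has type $(1,0)$, it also contains no positive powers. So $F_+$ is holomorphic. From $\tau\hat F=\hat F$ we obtain
\[
F_+^{-1}\,\tau F_+=G_-(\tau G_-)^{-1}.
\]
This is a Birkhoff splitting of a real analytic map, so $G_-G_-(\infty)^{-1}$ is real analytic. Hence $X(\lambda)=F(\lambda)F(1)^{-1}$ is real analytic on $M$ near $p$, for $\lambda\in S^1$. Its Maurer--Cartan form is a Laurent polynomial in $\lambda$ with real analytic coefficients. So $X(\lambda)$ is real analytic for every $\lambda\in\C^*$.

In particular, $P'=F(1)PF(1)^{-1}=PX(-1)$ is real analytic. As $F(1)$ commutes with $Q$, the unit vector $f^1=F(1)E_{m+1}$ spans the line on which $P'=-1$ and $Q=1$. Thus $f^1$ is real analytic, and so is $f=X(\lambda_0)f^1$.

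\smallskip
(3) By analytic continuation $f^tf=1$ on $\Omega$. Non-degeneracy gives holomorphic adapted frames with values in $G$ near every point. Insert $\lambda$ into their Maurer--Cartan forms as in Section \ref{loops}. This commutes with changes of adapted frame, so it defines a holomorphic connection on $\Omega$. Its curvature vanishes along $M$, hence everywhere. As $\Omega$ is simply connected, $F$ extends to a holomorphic map $\Omega\to\hh/\hh^0$ satisfying (\ref{order}).

By (S3), write a local holomorphic lift as $F=\hat FG_-$, with $\hat F\in\hh_\tau$ and $G_-\in\hh^-$. The class of $\hat F$ modulo $\hh_\tau^0$ is well defined on all of $\Omega$. The Maurer--Cartan form of $\hat F=FG_-^{-1}$ has no power of $\lambda$ above the first, and the coefficient of $\lambda$ has type $(1,0)$. Invariance under $\tau$ excludes powers below $\lambda^{-1}$. So $\hat F$ is an extended pluriharmonic map. On $M$ the frame $F$ is already fixed by $\tau$, and hence $\hat F=F$ there.
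\end{proof}

\end{document}
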